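\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{definition}\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\subpart}[1]{\medskip\noindent\textbf{#1:}}

\begin{document}
\title{Largest colorable subfamilies of Kneser hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{AFL} Alon, Frankl and Lov\'asz determined when the $k$-subsets of an
$n$-set can be colored with $t$ colors so that color $i$ has no $s_i+1$ pairwise
disjoint members. If this is impossible, how many of them can be colored? For
$t=1$ this is the matching problem of Erd\H{o}s, and for $s_1=\dots=s_t=1$ it is
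a question of Erd\H{o}s and Hajnal. We prove that the answer is
$\binom nk-\binom{n-\sum s_i}{k}$ whenever $n\geq\sum s_i+10^5k\max s_i$, for any
number of colors. This range is best possible up to the value of the constant.
We also obtain uniqueness and stability.
\end{abstract}

\section{Introduction}

In \cite{AFL} Alon, Frankl and Lov\'asz solved the Ramsey problem for hypergraph
matchings, extending Lov\'asz's theorem on Kneser graphs \cite{L} and the theorem
of Cockayne and Lorimer \cite{CL}. The corresponding Tur\'an problem was posed by
Erd\H{o}s \cite{E}, and Frankl \cite{F} solved it in a linear range.

Throughout the paper $k\geq2$ and $s_1,\dots,s_t\geq1$ are integers, and
\[
\sigma=s_1+\dots+s_t,\qquad s=\max_i s_i,\qquad h=n-\sigma .
\]
A \emph{partial coloring} is a list $\F_1,\dots,\F_t$ of families of $k$-subsets
of $[n]$ in which $\F_i$ has no $s_i+1$ pairwise disjoint members. A $k$-set is
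\emph{colored} if it belongs to some $\F_i$. The two results read as follows.

\begin{thm}[The Alon--Frankl--Lov\'asz bound \cite{AFL}]\label{afl}
If $h>(k-1)(s+1)$, then every partial coloring leaves some $k$-set uncolored.
\end{thm}

\begin{thm}[The Frankl bound \cite{F}]\label{frankl}
If $t=1$ and $n\geq(2s+1)k-s$, then every partial coloring leaves at least
$\binom hk$ of the $k$-sets uncolored.
\end{thm}

The Ramsey--Tur\'an problem for matchings asks for the least possible number of
uncolored sets in general. One can always color all the sets meeting a fixed
$\sigma$-set, by giving $s_i$ of its points to color $i$. This leaves $\binom hk$
sets uncolored, and the first question is when this is optimal.

For graphs ($k=2$) the problem is solved; see Omidi and Raeisi \cite{OR} and
Keevash and Michaeli \cite{KM}. For general $k$ one may forget the colors and
apply Theorem \ref{frankl}, or its improvement in \cite{FK}, to the union of the
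$\F_i$. This requires $h$ to be of order at least $k\sigma$, so the condition
gets worse with every new color. A version of Theorem \ref{afl} for almost
complete hypergraphs, with $k$ and $t$ fixed, is given in \cite{GGMS}.

The case $s=1$ is the question of Erd\H{o}s and Hajnal on unions of intersecting
families. Frankl and F\"uredi \cite{FF} treated $t=2$, and Ellis and Lifshitz
\cite{EL} proved the bound $\binom hk$ for fixed $t$ and $n\geq2k+C_tk^{2/3}$.
For an unrestricted number of colors Inozemtsev and Kupavskii proved it when
$h>(2+\varepsilon)k^2$ and $n\geq n_0(\varepsilon)$; see the account of Naserasr
and Wang \cite[Section 1.1]{NW}.

We show that $h$ only has to be a constant times larger than in Theorem
\ref{afl}, whatever $k$, $t$ and the $s_i$ are. The plan is the following.

Section \ref{sec2} introduces the cost of a family, which measures how hard it
is for a random set to contain none of its members.

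In Section \ref{sec3} we prove a sharp threshold lemma for families all of whose
links are cheap. In Section \ref{sec4} we use it to compare the cost of an
arbitrary family with its matching number.

Section \ref{sec5} contains the main result, Theorem \ref{main}: \emph{if
$h\geq10^5ks$, then at least $\binom hk$ sets are uncolored, and equality holds
only if the colored sets are those meeting a fixed $\sigma$-set.} We deduce it
from a stability theorem. The number of colors plays no role in the condition
on $h$.

Finally, in Section \ref{sec6} we show that the order $ks$ is necessary. We do
not solve the problem for $(k-1)(s+1)<h<10^5ks$. This remaining range includes
the cases of Erd\H{o}s's matching conjecture not covered by Theorem \ref{frankl}.

\section{Preliminaries}\label{sec2}

Here we collect our notation and the two classical inequalities used in the
proof.

\subpart{Families}
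Let $\F$ be a family of subsets of a finite set $V$. Its \emph{matching number}
$\nu(\F)$ is the largest number of pairwise disjoint members. For $X\subseteq V$
and $v\in V$ put
\[
\F-X=\{A\in\F\colon A\cap X=\emptyset\},\qquad
\F(v)=\{A\setminus\{v\}\colon v\in A\in\F\}.
\]
We call $\F(v)$ the \emph{link} of $v$, and write $\F-v$ for $\F-\{v\}$.

\subpart{Shadows}
For real $y$ let $\binom yr=y(y-1)\cdots(y-r+1)/r!$. We need the Kruskal--Katona
theorem in Lov\'asz's form \cite[Problem 13.31]{L2}: if a family of $r$-sets has
$\binom yr$ members, where $y\geq r$ is real, then for $k\leq r$ at least
$\binom yk$ sets of size $k$ are contained in members of the family.

\subpart{Random sets}
For $a>0$ let $W_a$ be the random subset of $V$ containing each point
independently with probability $1-e^{-a}$. The Harris--Kleitman inequality
\cite{H,K} says that any two decreasing events $D,D'$ depending on $W_a$ satisfy
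$\Pr(D\cap D')\geq\Pr(D)\Pr(D')$.

\subpart{Cost}
For a family $\F$ of nonempty sets let $\mu_a(\F)$ be the probability that $W_a$
contains a member of $\F$. The \emph{cost} of $\F$ is
\[
c_a(\F)=-\ln\bigl(1-\mu_a(\F)\bigr).
\]
It is monotone in $\F$, and $\mu_a\leq c_a\leq\mu_a/(1-\mu_a)$.

\begin{lemma}\label{cost}
Let $\F$ and $\G$ be families of nonempty sets.
\begin{enumerate}
\item[(i)] $c_a(\F\cup\G)\leq c_a(\F)+c_a(\G)$.
\item[(ii)] $c_{Ra}(\F)\geq R\,c_a(\F)$ for every positive integer $R$.
\item[(iii)] If $X$ meets every member of $\F$, then $c_a(\F)\leq a|X|$.
\item[(iv)] If every member of $\F$ contains $v$ and $\{v\}\notin\F$, then
$c_a(\F)\leq a\bigl(1-e^{-c_a(\F(v))}\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the Harris--Kleitman inequality. For (ii), view $W_{Ra}$ as the union
of $R$ independent copies of $W_a$. If the union contains no member of $\F$, then
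none of the copies does. For (iii), note that $W_a$ misses $X$ with probability
$e^{-a|X|}$. In (iv) put $\varepsilon=e^{-c_a(\F(v))}$. By convexity
\[
1-\mu_a(\F)=\varepsilon+(1-\varepsilon)e^{-a}\geq e^{-a(1-\varepsilon)}.
\qedhere
\]
\end{proof}

\section{Families with cheap links}\label{sec3}

By Lemma \ref{cost}(ii) the cost grows at least linearly in $a$. For a full star
on a large ground set it is close to linear. In this section we show that it
grows faster if no link is expensive.

This is an elementary instance of the sharp threshold principle for global
functions of Keevash, Lifshitz, Long and Minzer \cite{KLLM}. The comparison of
two biases through noise stability is taken from Lifshitz \cite{Li} and
\cite{KLLM}. We give a full proof, since we assume a bound only on links of
single points.

\begin{lemma}\label{sharp}
Let $\F$ be a family of $k$-sets such that $c_a(\F(v))\leq1/10$ for every $v$,
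and $\mu_{100a}(\F)\leq1/7$. Then
\[
c_a(\F)\leq\mu_{100a}(\F)/300 .
\]
\end{lemma}
\begin{proof}
We may assume $\F\neq\emptyset$. Put $\mu=\mu_a(\F)>0$, $\mu'=\mu_{100a}(\F)$,
$p=1-e^{-a}$ and $q=1-e^{-100a}$. Since $c_{100a}(\F)\leq1/6$,
Lemma \ref{cost}(ii) gives $\mu\leq1/600$.

Let $f(W)$ be $1$ if $W$ contains a member of $\F$, and $0$ otherwise. Let $x_v$
be the indicator of $v\in W_a$. Expand $f=\sum_S\hat f(S)\chi_S$ in the
orthonormal basis
\[
\chi_S=\prod_{v\in S}\frac{x_v-p}{\sqrt{p(1-p)}} .
\]
Then $\hat f(\emptyset)=\mu$ and $\sum_S\hat f(S)^2=\mu$.

First we bound $w=\sum_v\hat f(\{v\})^2$. The linear part of $f$ is
$\Lambda=\sum_vI_v(x_v-p)$, where
$I_v=\E\bigl[f(W_a\cup\{v\})-f(W_a\setminus\{v\})\bigr]$. Here
$0\leq I_v\leq\mu_a(\F(v))\leq1/10$. So $\Lambda$ is a sum of independent terms of
mean zero and absolute value at most $1/10$, and $\E\Lambda^2=w$. It follows that
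$\E\Lambda^4\leq3w^2+w/100$. By H\"older's inequality and $w\leq\mu$,
\[
w^4=(\E f\Lambda)^4\leq\mu^3\,\E\Lambda^4
\leq\mu^3w\Bigl(3\mu+\frac1{100}\Bigr)\leq\frac{\mu^3w}{64}.
\]
Hence $w\leq\mu/4$.

Next, obtain $W_a$ from $W_{100a}$ by keeping each point independently with
probability $p/q$, and put $\varphi=\E[f(W_a)\mid W_{100a}]$. Let $\chi'_S$ be the
basis defined as above for $W_{100a}$. A computation in one coordinate, together
with independence, gives
\[
\E[\chi_S\mid W_{100a}]=\rho^{|S|/2}\chi'_S,\qquad
\rho=\frac{p(1-q)}{q(1-p)}=\frac{e^a-1}{e^{100a}-1}\leq\frac1{100}.
\]
Therefore
\[
\E\varphi^2=\sum_S\rho^{|S|}\hat f(S)^2\leq\mu^2+\rho w+\rho^2\mu
\leq\mu^2+0.0026\,\mu .
\]
We have $\E\varphi=\mu$, and $\varphi$ vanishes when $f(W_{100a})=0$. By the
Cauchy--Schwarz inequality $\mu^2\leq\mu'\,\E\varphi^2$. Dividing by $\mu$ we get
$\mu\leq\mu/7+0.0026\,\mu'$. Thus
\[
c_a(\F)\leq\frac{\mu}{1-\mu}\leq\frac{600}{599}\cdot\frac76\cdot0.0026\,\mu'
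\leq\frac{\mu'}{300}.\qedhere
\]
\end{proof}

\section{The cost and the matching number}\label{sec4}

Now we allow expensive links. Separating the points with large links from the
rest of a family is familiar from the junta method, see for example \cite{KLLM2}.
We will have to add up the estimates over an unbounded number of colors, so we
keep a separate error term for each such point.

\begin{Def}[Center]
Fix $a>0$ and a family $\F$ of $k$-sets. The \emph{weight} of a point $v$ is
$\ell(v)=c_a(\F(v))$. We call $v$ a \emph{center} of $\F$ if $\ell(v)>1/10$.
\end{Def}

The next lemma says that every center uses up almost one unit of the matching
number, and that each remaining unit pays for a cost of at most $a/2$.

\begin{lemma}\label{centers}
Let $\F$ be a family of $k$-sets with $\nu(\F)\leq s$, let $0<a\leq1/(1000s)$,
and let $T$ be the set of centers of $\F$. Put
\[
u=\nu(\F)-\sum_{v\in T}\bigl(1-e^{-90\ell(v)}\bigr).
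\]
Then $u\geq0$ and $c_a(\F-T)\leq au/2$.
\end{lemma}
\begin{proof}
Choose $T'\subseteq T$ with $|T'|=\min\{|T|,2s\}$. Let
$N=\lfloor1/(100a)\rfloor\geq10s$ and $q=1-e^{-100a}\leq1/N$. We form disjoint
random parts $P_1,\dots,P_N$. Each point outside $T'$, independently of the
others, goes to any given part with probability $q$, and to no part with
probability $1-Nq$. Each part is distributed as $W_{100a}\setminus T'$. Reserve
a different part for each $v\in T'$.

Let $v\in T'$. By Lemma \ref{cost}(i) and (iii),
\[
c_a(\F(v)-T')\geq\ell(v)-a|T'|\geq\ell(v)-1/500\geq0.9\,\ell(v).
\]
By Lemma \ref{cost}(ii), the part reserved for $v$ contains a set $B\in\F(v)$
with probability at least $1-e^{-90\ell(v)}$. If it does, we select one such set
$B\cup\{v\}\in\F$. Each unreserved part contains a member of $\F$ with
probability $\mu'=\mu_{100a}(\F-T')$, and if it does we select one. The selected
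sets are pairwise disjoint. Taking expectations,
\begin{equation}\label{budget}
\sum_{v\in T'}\bigl(1-e^{-90\ell(v)}\bigr)+(N-|T'|)\,\mu'\leq\nu(\F).
\end{equation}

Every term of the sum exceeds $1/2$, so $|T'|<2s$. Hence $T'=T$, and
\eqref{budget} shows that $u\geq0$. Moreover
\[
N-|T|\geq\frac1{100a}-3s\geq\frac{7}{1000a},
\]
so \eqref{budget} gives $\mu'\leq1000au/7$. As $u\leq s$, this is at most $1/7$.
Every link of $\F-T$ has cost at most $1/10$. By Lemma \ref{sharp},
$c_a(\F-T)\leq1000au/2100\leq au/2$.
\end{proof}

\section{Partial colorings}\label{sec5}

We can now state the main theorem.

\begin{thm}\label{main}
If $h\geq10^5ks$, then every partial coloring satisfies
\[
|\F_1\cup\dots\cup\F_t|\leq\binom nk-\binom{n-\sigma}{k}.
\]
Equality holds if and only if the union consists of all $k$-sets meeting some
fixed set of $\sigma$ points.
\end{thm}

We prove more: the number of uncolored sets grows with the distance from the
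extremal example, measured in the following way.

\begin{Def}[Defect]\label{defect}
Given a partial coloring, let $X\subseteq[n]$ be a largest set with
\[
|X|+\sum_{i=1}^t\nu(\F_i-X)\leq\sigma .
\]
(The empty set has this property.) The \emph{defect} of the coloring is
$d=\sigma-|X|\geq0$.
\end{Def}

Thus $d=0$ if and only if some $\sigma$-set meets all colored sets.

\begin{thm}\label{stab}
If $h\geq10^5ks$, then a partial coloring of defect $d\geq1$ leaves more than
\[
\binom{h+\eta\min\{d,h\}}{k}
\]
sets uncolored, where $\eta=\frac1{12}e^{-100k^2s/h}$.
\end{thm}

The proof starts from Kleitman's idea \cite{K} of bounding a union of families
by a correlation inequality. This produces many sets containing no colored set.
As in \cite{EKL}, the Kruskal--Katona theorem connects the product measure with
$k$-sets. The difficulty is that $n$ may be far larger than $h$, so that the sets
produced could all have fewer than $k$ points. The next lemma overcomes this by
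changing both the ground set and the bias.

\begin{lemma}\label{select}
Under the assumptions of Theorem \ref{stab} there are an integer $x$, a set
$U\subseteq[n]$ of size $h+x$, and real numbers $0<b\leq1/1000$ and $0<g\leq x$
such that
\begin{enumerate}
\item[(a)] the family $\G$ of colored sets inside $U$ satisfies
$c_b(\G)\leq b(x-g)$,
\item[(b)] $g\geq2\eta x$ and $g\geq2\eta\min\{d,h\}$,
\item[(c)] $h+x\leq6(h+g)$,
\item[(d)] $b(h+g)\geq100k/6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $X$ as in Definition \ref{defect}. Put $V=[n]\setminus X$ and
$\G_i=\F_i-X$. Then $|V|=h+d$ and $\sum_i\nu(\G_i)\leq d$. By the maximality of
$X$ we have $\sum_i\nu(\G_i-v)\geq d$ for every $v\in V$. Hence
\begin{equation}\label{reduced}
\sum_i\nu(\G_i)=d,\qquad \nu(\G_i-v)=\nu(\G_i)\quad
\mbox{for all $i$ and all $v\in V$.}
\end{equation}

\subpart{The centers}
Let $a=100k/h$, so that $a\leq1/(1000s)$ and $\eta=e^{-aks}/12$. Apply Lemma
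\ref{centers} to each $\G_i$, obtaining a set of centers $T_i$ and a number
$u_i\geq0$. List all pairs $(i,v)$ with $v\in T_i$ in increasing order of the
weight of $v$ in $\G_i$. Let $m\geq0$ be the number of pairs, and let
$\ell_1\leq\dots\leq\ell_m$ be their weights. Put
\begin{equation}\label{u}
u=\sum_iu_i=d-m+\sum_{j=1}^me^{-90\ell_j}.
\end{equation}
By \eqref{reduced}, $\G_i$ has a maximum matching avoiding any given point $v$.
The union of this matching has at most $ks$ points and meets every member of
$\G_i(v)$. By Lemma \ref{cost}(iii),
\begin{equation}\label{weights}
1/10<\ell_j\leq aks\qquad\mbox{for all $j$.}
\end{equation}

\subpart{The parameters}
Let $J$ be the largest $j\in\{0,\dots,m\}$ such that $j\leq h$ or
$\ell_j\leq j/h$. We will keep the first $J$ pairs and discard the others. Define
\[
R=\max\{1,\lceil J/h\rceil\},\qquad b=\frac aR,\qquad
Q=\sum_{j\leq J}e^{-\ell_j/R},
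\]
\[
g=\frac{u+Q}{2},\qquad x=d-m+J .
\]
We claim that
\begin{equation}\label{error}
\sum_{j=1}^me^{-90\ell_j}\leq\frac Q2 .
\end{equation}
For $j\leq J$ we have
$e^{-90\ell_j}\leq e^{-8.9}e^{-\ell_j}\leq\frac14e^{-\ell_j/R}$, so these terms
add up to at most $Q/4$. If there are further terms, then $J\geq h$, and every
$j>J$ satisfies $\ell_j>j/h$ and $\ell_j\geq\ell_J$. Therefore
\[
\sum_{j>J}e^{-90\ell_j}\leq e^{-\ell_J}\sum_{j\geq1}e^{-89j/h}
\leq\frac h{89}\,e^{-\ell_J}\leq\frac J{89}\,e^{-\ell_J}\leq\frac Q4 .
\]
This proves \eqref{error}. Together with \eqref{u} it gives
\begin{equation}\label{x}
x\leq u+J,\qquad x-g\geq\frac u2+J-Q\geq0 .
\end{equation}
We also have
\begin{equation}\label{size}
u+J\geq\min\{d,h\}.
\end{equation}
Indeed, if $J=m$ then $u+J\geq d$ by \eqref{u}, and otherwise $J\geq h$. In
particular $u$ or $Q$ is positive, so $0<g\leq x$.

\subpart{The set $U$}
Delete from $V$ the points occurring in the last $m-J$ pairs. If some of them
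coincide, delete further points arbitrarily, so that exactly $m-J$ points are
deleted. This is possible, and the remaining set $U$ has $h+x$ points, because
$|V|-(m-J)=h+x>0$.

A member of $\G_i$ inside $U$ either avoids $T_i$, or contains a point $v$ such
that $(i,v)$ is one of the first $J$ pairs. By Lemmas \ref{centers} and
\ref{cost}(ii) we have $c_b(\G_i-T_i)\leq bu_i/2$. If $(i,v)$ is the $j$-th pair,
then $c_b(\G_i(v))\leq\ell_j/R$ by Lemma \ref{cost}(ii). So by Lemma
\ref{cost}(iv) the members of $\G_i$ containing $v$ form a family with
$c_b\leq b(1-e^{-\ell_j/R})$. Adding these up by Lemma \ref{cost}(i) and using
\eqref{x},
\[
c_b(\G)\leq b\Bigl(\frac u2+J-Q\Bigr)\leq b(x-g).
\]
This is (a).

\subpart{The remaining estimates}
We distinguish two cases.
\begin{enumerate}
\item $J\leq h$. Then $R=1$, and $Q\geq Je^{-aks}$ by \eqref{weights}. So
$g\geq\frac12e^{-aks}(u+J)$. Also $h+u+J\leq2h+2g$.
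\item $J>h$. Then $\ell_j\leq\ell_J\leq J/h\leq R$ for $j\leq J$. So $Q\geq J/3$
and $g\geq(u+J)/6$.
\end{enumerate}
In both cases
\[
g\geq2\eta\,(u+J),\qquad h+u+J\leq6(h+g).
\]
By \eqref{x} and \eqref{size} this implies (b) and (c). Finally $R\leq(h+J)/h$,
and hence
\[
b(h+g)\geq\frac{ah}{h+J}\cdot\frac{h+J}{6}=\frac{100k}{6}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Take $U,x,b,g$ from Lemma \ref{select}, and put $\lambda=e^b-1\leq2b$. Let $f_r$
be the number of $r$-subsets of $U$ containing no colored set. The probability
that $W_b\cap U$ contains no colored set equals $e^{-b(h+x)}\sum_rf_r\lambda^r$.
So (a) gives
\begin{equation}\label{lower}
\sum_rf_r\lambda^r\geq e^{b(h+g)} .
\end{equation}
Let $z=h+g/2$. By (b) it is enough to prove $f_k>\binom zk$. Suppose instead that
$f_k\leq\binom zk$.

Let $r\geq k$ with $f_r>0$, and write $f_r=\binom yr$ with $y\geq r$ real. All
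$k$-subsets of the sets counted by $f_r$ are uncolored. The Kruskal--Katona
theorem gives $\binom yk\leq f_k$, so $y\leq z$. Thus $r\leq z$ and
$f_r\leq\binom zr$.

For $1\leq r<k$ we simply count all $r$-subsets of $U$, according to whether they
meet a fixed set of $x$ points:
\[
f_r\leq\binom{h+x}{r}\leq\binom hr+x\binom{h+x-1}{r-1}
\leq\binom zr+x\,\frac{(h+x)^{r-1}}{(r-1)!}.
\]
Also $f_0=1$. By Taylor's formula
$\sum_{r\leq z}\binom zr\lambda^r\leq(1+\lambda)^z=e^{bz}$, since the remainder
is a nonnegative multiple of $\binom z{\lfloor z\rfloor+1}\geq0$. Inserting these
bounds in \eqref{lower} we obtain
\[
e^{b(h+g)}-e^{bz}\leq x\lambda\sum_{r=0}^{k-2}\frac{(\lambda(h+x))^r}{r!}
\leq x\lambda\,48^{k-2}\,e^{\lambda(h+x)/48}.
\]

The left side equals $e^{bz}(e^{bg/2}-1)$, which is at least
$\frac12bg\,e^{b(h+g)/2}$. By (c) the right side is at most
$2bx\,48^{k-2}e^{b(h+g)/4}$. Using (b) and $100k^2s/h\leq k/1000$, we get
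\[
e^{b(h+g)/4}\leq\frac{4x}{g}\,48^{k-2}\leq24\,e^{k/1000}\,48^{k-2}<e^{4k}.
\]
But (d) says that $b(h+g)/4\geq100k/24>4k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the defect is positive, then more than $\binom hk$ sets are uncolored by
Theorem \ref{stab}. If it is zero, then all colored sets meet a set $X$ of size
$\sigma$. The $\binom hk$ sets avoiding $X$ are then uncolored, and equality holds
exactly when all other sets are colored.
\end{proof}

\begin{rem}
The vertices of the Kneser hypergraph $\mathrm{KG}^r(n,k)$ are the $k$-subsets of
$[n]$, and its edges are the $r$-tuples of pairwise disjoint sets. Taking
$s_i=r-1$ in Theorem \ref{main}, its largest $t$-colorable induced subhypergraph
has $\binom nk-\binom{n-t(r-1)}{k}$ vertices whenever
\[
t\leq\frac n{r-1}-10^5k .
\]
For $n\geq rk$ its chromatic number is at most $n/(r-1)$. So for any $n$ and $r$
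at most $10^5k$ values of $t$ are left undecided.
\end{rem}

\begin{rem}
In particular $\chi(\mathrm{KG}^r(n,k))>n/(r-1)-10^5k$. This is weaker than
Theorem \ref{afl}, but its proof uses neither the Borsuk--Ulam theorem nor any
discrete version of it.
\end{rem}

\section{The range is optimal up to a constant}\label{sec6}

The standard example for the sharpness of Theorem \ref{afl} shows that $h$ must
be of order $ks$, for every choice of $k$ and $s_1,\dots,s_t$. Let
$h=(k-1)(s+1)$. Give one color with $s_i=s$ to all $k$-subsets of a set of
$k(s+1)-1$ points. The other $\sigma-s$ points are shared among the other colors,
and every set containing one of them gets its color. No set is left uncolored,
although $h\geq k$ and $h\geq ks/2$.

With many colors there is a further obstruction. For $s=1$ it is the construction
of Kiselev and Kupavskii \cite{KK}.

\begin{constr}\label{blocks}
Let $s_1=\dots=s_t=s$ and $k\leq m\leq t$. Take $m$ disjoint blocks of $2s+1$
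points each, and $t-m$ further disjoint sets of $s$ points each. The first $m$
colors consist of the $k$-sets having at least two points in the corresponding
block. The other colors consist of the $k$-sets meeting the corresponding
$s$-set.
\end{constr}

Every color has matching number at most $s$. Here $h=m(s+1)$, and exactly
$\binom mk(2s+1)^k$ sets are uncolored. For fixed $k$ and $m$,
\[
\lim_{s\to\infty}\ \binom mk(2s+1)^k\Big/\binom hk
=2^k\prod_{j=0}^{k-1}\Bigl(1-\frac jm\Bigr).
\]
Let $k$ be a multiple of $10$ and $m=1.1k$. As $k\to\infty$, the logarithm of the
right side divided by $k$ tends to $\ln2-1+\frac1{10}\ln11<0$. So for large $k$,
and $s$ large in terms of $k$, Construction \ref{blocks} leaves fewer than
$\binom hk$ sets uncolored, while $h>1.1ks$. Thus the constant $10^5$ cannot be
replaced by $1.1$, even for large $k$ and $s$. In particular the threshold for
Theorem \ref{main} is not asymptotic to the threshold in Theorem \ref{afl}.

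\end{document}
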